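\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\rt}{\mathord{\rightarrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{Plain Arrays Suffice for Advanced Counting Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{text index} stores a text $T\in[0\dd\sigma)^n$ so that questions about
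the occurrences of a pattern $P$ of length $m$ can be answered quickly. Many such
questions ask for a count that is at most the number of occurrences, can be
computed by sorting them, and never grows when $P$ is extended to the right. The
maximum number of non-overlapping occurrences is an example. Pissis and
Thankachan [arXiv, 2026] proved that every such count can be returned in $\cO(m)$
time using $\cO(n\log\sigma+n(\log\log n)^2)$ bits, or in
$\cO(m\log_\sigma^\epsilon n)$ time using $\cO(n\log\sigma)$ bits, for any
constant $\epsilon>0$. Their proof adds to a standard compressed index a succinct
suffix tree, a heavy-path decomposition, range minimum queries, rank-select
structures, and several Elias--Fano encodings.

We give a simpler proof of the same theorem, in which plain arrays of small
integers replace all of these additions. We group the substrings of $T$ by the
ratio of their length to their number of occurrences, rounded up to a power of
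two, and keep one array per group. A stored answer is recovered by scaling the
suffix range of $P$ and summing over at most $10m$ consecutive cells. The two
trade-offs are two settings of one parameter.
\end{abstract}

\section{Introduction}

In text indexing, a \emph{text} $T=T[1\dd n]$ over the alphabet $[0\dd\sigma)$ is
given in advance, and \emph{patterns} $P=P[1\dd m]$ arrive as queries. The basic
tasks are to \emph{report} the set $\Occ_T(P)$ of positions at which $P$ starts
in $T$, and to \emph{count} its elements. Suffix trees~\cite{Wei73} perform both
tasks in optimal time with $\cO(n\log n)$ bits. Compressed
indexes~\cite{FM05,GV05,BN14} lower the space to $\cO(n\log\sigma)$ bits. They
still count in $\cO(m)$ time, and they spend $\cO(\log_\sigma^\epsilon n)$ time
per reported position.

\emph{Advanced counting queries} ask for a number that depends on where the
occurrences lie, such as the largest number of them that are pairwise
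non-overlapping. For this query, $\cO(m)$ time with $\cO(n\log n)$ bits is
classical~\cite{AP96,BLOP02}. Bals, Charalampopoulos, Lachish, Pissis, and
Verbeek~\cite{BCLPV26} obtained $\cO(n\log\sigma)$ bits with
$\cO(m\log n\log_\sigma^\epsilon n)$ time. Pissis and Thankachan~\cite{PT26} then
improved both bounds, for a whole class of queries. To our knowledge, theirs is
the only proof of this result. Much of it is spent on finding, within a succinct
suffix tree, the place where an answer is stored, and on bounding the space used
along nested heavy paths. This suggests a question:

\begin{center}
\fcolorbox{gray!50}{gray!15}{\begin{minipage}{0.9\linewidth}\centering
\emph{Can the answers be laid out so that the length and the suffix range\\
of a pattern tell us directly where to read?}
\end{minipage}}
\end{center}

\subsection{Our Contributions}

We give such a layout, and with it a short proof of the main theorem
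of~\cite{PT26}. The problem and the theorem below are theirs. Throughout,
$\epsilon\in(0,1]$ is any fixed constant.

\begin{problem}[\cite{PT26}]\label{prob:main}
Index a text $T\in[0\dd\sigma)^n$ for queries that, given a pattern $P$ of length
$m$, return $\phi_T(P)$. The function $\phi_T$ is subject to two conditions.
\begin{description}
\item[1. Computability:] The value $\phi_T(P)$ is an integer between $0$ and
$|\Occ_T(P)|$. Given $\Occ_T(P)$, it can be found in
$\cO(m+|\Occ_T(P)|\log\log n)$ time.
\item[2. Monotonicity:] $\phi_T(Q)\ge\phi_T(P)$ holds for all prefixes $Q$ of $P$.
\end{description}
\end{problem}

\begin{theorem}[Main Result; first proved in~\cite{PT26}]\label{thm:main}
Problem~\ref{prob:main} can be solved with
\begin{enumerate}
\item $\cO(n\log\sigma+n(\log\log n)^2)$ bits of space and $\cO(m)$ query time;
and with
\item $\cO(n\log\sigma)$ bits of space and $\cO(m\log_\sigma^\epsilon n)$ query
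time.
\end{enumerate}
\end{theorem}

\paragraph{Applications.}
As shown in~\cite{PT26}, Theorem~\ref{thm:main} covers the counting of
non-overlapping, consecutive, and property-restricted occurrences. Our
construction therefore simplifies the indexes for all three.

\paragraph{Our Techniques.}
Say that a substring has \emph{level} $j$ if its length divided by its number of
occurrences lies in $(2^{j-1},2^j]$. A pattern of high level has so few
occurrences that we can list them. Every other level gets one array, in which each
substring of that level has a \emph{window}: its suffix range, scaled by a factor
that depends only on the level. A substring that cannot be extended within its
level writes the answers for its prefixes into its own window.

The key fact is that an extension that stays in the same level keeps more than
half of the occurrences. Hence the window of a pattern contains exactly one
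record, surrounded by zeros. Our decoding rule ignores zeros, so a query need not
even find where the record begins. The space is the sum of the array sizes, which
do not depend on the content of $T$.

We use the same underlying compressed index as~\cite{PT26}. On top of it, we need
neither the suffix-tree topology, nor heavy paths and the range minimum structure
that navigates them, nor rank-select directories. One lemma about cutting a word
into pieces replaces their four Elias--Fano lemmas, and one sum replaces their two
lookup subcases and the charging argument for each. The second trade-off needs
neither a modified construction nor a case distinction on $\sigma$.

Several ideas are inherited. Storing answers for frequent patterns and reporting
for the others, with a threshold on the same ratio, is due to Bals et
al.~\cite{BCLPV26}. They count frequent substrings by mapping each one to a suffix
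in its own range, which is a precursor of our windows. Compressing the answers as
monotone sequences along paths, capping the values, and spending $\cO(m)$ time on
a scan come from~\cite{PT26}. Our halving argument is the familiar one behind
heavy paths~\cite{ST83}. Our encoding combines unary
differences~\cite{Eli74,Fan71} with run-length coding (cf.~\cite{Gol66}). What we
add is the decomposition into levels and the directly addressed layout that it
allows.

\paragraph{Paper Organization.}
Section~\ref{sec:prel} fixes notation and states the cited results.
Section~\ref{sec:toolbox} proves our two lemmas. Section~\ref{sec:time} builds the
index and derives the first trade-off, and Section~\ref{sec:space} derives the
second. Section~\ref{sec:apps} recalls the applications.

\section{Preliminaries}\label{sec:prel}

We work in the word RAM with $\Theta(\log n)$-bit words, where $n\ge4$ and
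$2\le\sigma\le n^{\cO(1)}$, so that a letter fits in $\cO(1)$ words. Logarithms
are binary unless a base is shown. For a positive word-sized integer $x$, the
value $\lfloor\log x\rfloor$ can be computed in $\cO(1)$ time~\cite{FW93}. As
in~\cite{PT26}, we do not bound the preprocessing time.

Patterns are non-empty. A \emph{substring} is a pattern that occurs in $T$; equal
strings at different positions are the same substring. We write
$\occ(P)\coloneqq|\Occ_T(P)|$. The \emph{suffix array} $\SA_T[1\dd n]$ lists the
starting positions of the suffixes of $T$ in lexicographic order of the
suffixes~\cite{MM93}. The occurrences of a substring $P$ form a block
$\SA_T[s\dd e]$. We call $[s\dd e]$ the \emph{suffix range}, or just the
\emph{range}, of $P$; its size is $\occ(P)$. If $P$ is a prefix of a substring
$R$, then the range of $P$ contains that of $R$. If the ranges of two substrings
intersect, then both are prefixes of one suffix, so one is a prefix of the other.

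We use the following standard index, which does not involve $\phi_T$.

\begin{proposition}[\cite{BN14,GV05}]\label{prop:index}
There is an $\cO(n\log\sigma)$-bit data structure that
\begin{enumerate}
\item given a pattern of length $m$, finds its suffix range, or determines that it
does not occur, in $\cO(m)$ time; and
\item given $i\in[1\dd n]$, returns $\SA_T[i]$ in $\cO(\log_\sigma^\epsilon n)$
time.
\end{enumerate}
\end{proposition}

Part (1) is due to Belazzougui and Navarro, and part (2) to Grossi and Vitter.
(For $\sigma>n$, the space allows a plain suffix array and a suffix tree with
perfect hashing~\cite{FKS84}.)

\section{Our Toolbox}\label{sec:toolbox}

\subsection{Staircase Encoding}

We draw a non-increasing sequence as a staircase and cut it into short pieces.

\begin{lemma}\label{lem:stairs}
Let $d,h,b\ge1$ and $h\ge g(1)\ge\dots\ge g(d)\ge0$ be integers. There is a
sequence of at most $\min(d,h)+\lceil(d+h)/b\rceil$ pairs
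$(x_i,y_i)\in[0\dd b]^2$ such that
\begin{equation}\label{eq:decode}
g(m)=\sum_{i\,:\;x_1+\dots+x_i\ge m}y_i\qquad\text{for every }m\in[1\dd d].
\end{equation}
The identity still holds if pairs $(0,0)$ are added at either end of the sequence.
\end{lemma}

\begin{proof}
Consider the following word over the two letters $\rt$ and $\dn$:
\[
W\coloneqq\rt\,\dn^{g(1)-g(2)}\;\rt\,\dn^{g(2)-g(3)}\;\cdots\;\rt\,\dn^{g(d)}.
\]
It has $d$ letters $\rt$ and at most $h$ letters $\dn$, and exactly $g(m)$ letters
$\dn$ come after the $m$-th $\rt$. Cut $W$ into at most $\lceil(d+h)/b\rceil$
pieces of length at most $b$. Cut also in the middle of every occurrence of
$\dn\rt$; there are at most $\min(d,h)$ of these. The $i$-th piece now has the
form $\rt^{x_i}\dn^{y_i}$ with $x_i,y_i\in[0\dd b]$. Each $\dn$ in this piece is
preceded in $W$ by exactly $x_1+\dots+x_i$ letters $\rt$, which
gives~\eqref{eq:decode}. Pairs $(0,0)$ contribute nothing to any of the sums.
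\end{proof}

For example, $g=(7,7,7,7,7,6)$ and $b=4$ give
$\rt\rt\rt\rt\mid\rt\dn\mid\rt\dn\mid\dn\dn\dn\dn\mid\dn$, that is, the pairs
$(4,0),(1,1),(1,1),(0,4),(0,1)$. The running sum of the $x_i$ reaches $6$ at the
third pair, and $g(6)=1+4+1$.

\subsection{Level Decomposition}

The \emph{level} of a substring $P$ is the integer
$j=\lceil\log(|P|/\occ(P))\rceil$. It may be negative, it satisfies
$|j|\le\lceil\log n\rceil$, and it is characterized by
\begin{equation}\label{eq:level}
2^{j-1}\occ(P)<|P|\le2^j\occ(P).
\end{equation}
A \emph{terminal} is a substring that is not a proper prefix of any substring of
the same level.

\begin{lemma}\label{lem:levels}
Distinct terminals of the same level have disjoint ranges. For every substring $P$
of level $j$, exactly one terminal $R$ of level $j$ has a range that intersects
the range of $P$. Moreover, $P$ is a prefix of $R$, and $\occ(P)<2\,\occ(R)$.
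\end{lemma}

\begin{proof}
Of two distinct terminals of the same level, neither is a prefix of the other, so
their ranges are disjoint.

A longest substring of level $j$ with prefix $P$ is a terminal, and its range lies
in that of $P$. Now let $R$ be any terminal of level $j$ whose range intersects
that of $P$. Since $R$ cannot be a proper prefix of $P$, the string $P$ is a
prefix of $R$. Applying~\eqref{eq:level} to $P$ and to $R$ gives
\[
\occ(P)<2^{1-j}|P|\le2^{1-j}|R|\le2\,\occ(R).
\]
So the range of $R$ fills more than half of the range of $P$. Two disjoint ranges
cannot both do so, and hence $R$ is unique.
\end{proof}

\section{\texorpdfstring{An $\cO(n\log\sigma+n(\log\log n)^2)$-bit and
$\cO(m)$-time Index}{The First Trade-off}}\label{sec:time}

We build a single index with a parameter $\lambda$, the highest level for which
answers are stored.

\begin{proposition}\label{prop:param}
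For every integer $\lambda\ge1$, Problem~\ref{prob:main} can be solved with
$\cO(n\log\sigma+n\lambda^2)$ bits of space and query time
\[
\cO\Bigl(m+\frac{m}{2^\lambda}\bigl(\log\log n+\log_\sigma^\epsilon n\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
\textbf{Data structure.}
We keep the index of Proposition~\ref{prop:index}. For each $j\le\lambda$ that is
the level of some substring, we put
\[
c_j\coloneqq5\min(1,2^j)
\]
and allocate an array $A_j[1\dd\lfloor c_jn\rfloor]$. Each cell holds a pair of
$(|j|+2)$-bit integers, initially $(0,0)$.

The \emph{window} of a substring $P$ with level $j\le\lambda$ and range $[s\dd e]$
consists of the cells $A_j[i]$ with $c_j(s-1)<i\le c_je$. It has
$\lfloor c_j\occ(P)\rfloor$ or $\lceil c_j\occ(P)\rceil$ cells. Within a level,
disjoint ranges give disjoint windows, and nested ranges give nested windows.

For each terminal $R$ of level $j\le\lambda$, let $d\coloneqq|R|$ and
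$r\coloneqq\occ(R)$, and define
\[
g_R(k)\coloneqq\min\bigl(\phi_T(R[1\dd k]),\,2r\bigr)\qquad\text{for }k\in[1\dd d].
\]
This sequence is non-increasing by Condition~2. We encode it by
Lemma~\ref{lem:stairs} with $h=2r$ and $b=2^{|j|+1}$, and write the resulting
pairs, the \emph{record} of $R$, into the first cells of the window of $R$.

Each pair fits in a cell, as $b<2^{|j|+2}$. To see that the record fits in the
window, let $z\coloneqq\min(d,r)$. By~\eqref{eq:level}, we have $d\le2^jr$ and
$r<2^{1-j}d$, so both $d$ and $r$ are at most $bz$. The number of pairs is thus at
most
\[
\min(d,2r)+\lceil(d+2r)/b\rceil\le2z+3z=5\min(d,r)\le c_jr,
\]
and, being an integer, at most $\lfloor c_jr\rfloor$. By Lemma~\ref{lem:levels},
no two records overlap.

\medskip\noindent\textbf{Query.}
Given $P$, we find its range $[s\dd e]$ in $\cO(m)$ time. If $P$ does not occur,
the answer is $0$ by Condition~1. Otherwise we compute its level $j$ in $\cO(1)$
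time: it is $\lfloor\log m\rfloor-\lfloor\log(e-s+1)\rfloor$ or the next integer,
and~\eqref{eq:level} decides which.

\begin{itemize}
\item \textbf{Reporting case: $j>\lambda$.} By~\eqref{eq:level},
$\occ(P)<m/2^\lambda$. We extract $\SA_T[s\dd e]$ and compute $\phi_T(P)$ by
Condition~1. This takes $\cO(m+\occ(P)(\log\log n+\log_\sigma^\epsilon n))$ time,
which is within the claimed bound.

\item \textbf{Lookup case: $j\le\lambda$.} We scan the pairs in the window of $P$
from left to right and return the sum in~\eqref{eq:decode}. By~\eqref{eq:level},
$c_j\occ(P)\le5\cdot2^j\occ(P)<10m$. We therefore read at most $10m$ cells of
$\cO(\log n)$ bits each, in $\cO(m)$ time.

For correctness, let $R$ be the terminal that Lemma~\ref{lem:levels} gives for
$P$. The window of $P$ contains the window of $R$ and meets that of no other
terminal. It thus holds the record of $R$ padded with pairs $(0,0)$, and the scan
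returns $g_R(m)$ by Lemma~\ref{lem:stairs}. Since $R[1\dd m]=P$ and
$\phi_T(P)\le\occ(P)<2\,\occ(R)$, this value is $\phi_T(P)$.
\end{itemize}

\noindent\textbf{Space.}
The base addresses of the $\cO(\log n)$ arrays take $\cO(\log^2n)$ bits. The
number of bits in the arrays is at most
\[
\sum_{j\le\lambda}c_jn\cdot2(|j|+2)
=10n\Bigl(\sum_{k\ge1}\frac{k+2}{2^k}+\sum_{j=0}^{\lambda}(j+2)\Bigr)
=\cO(n\lambda^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $\lambda\coloneqq\lceil\log\log n\rceil$ in Proposition~\ref{prop:param}. The
space is $\cO(n\log\sigma+n(\log\log n)^2)$ bits. Since $2^\lambda\ge\log n$ and
$\log\log n+\log_\sigma^\epsilon n=\cO(\log n)$, the query time is $\cO(m)$.
\end{proof}

\section{\texorpdfstring{An $\cO(n\log\sigma)$-bit and
$\cO(m\log_\sigma^\epsilon n)$-time Index}{The Second Trade-off}}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
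Take $\lambda\coloneqq\lceil\sqrt{\log\sigma}\,\rceil$ in
Proposition~\ref{prop:param}. The space is $\cO(n\log\sigma)$ bits. Since
$\log\log\sigma\le2\log\lambda\le2^\lambda$, we have
\[
\log\log n=\log\log\sigma+\log\log_\sigma n\le2^\lambda+\cO(\log_\sigma^\epsilon n).
\]
The query time is therefore $\cO(m+m\log_\sigma^\epsilon n)$, which is
$\cO(m\log_\sigma^\epsilon n)$ because $\log_\sigma n=\Omega(1)$.
\end{proof}

\section{Applications}\label{sec:apps}

For completeness, we check the conditions of Problem~\ref{prob:main} for the three
queries treated in~\cite{PT26}.

\begin{description}
\item[Non-overlapping occurrences~\cite{AP96,BLOP02}:] Return the size of a
largest subset of $\Occ_T(P)$ whose elements are pairwise at distance at least $m$.
\item[Consecutive occurrences~\cite{NT16,BCLPV26}:] For an integer $\beta>0$ given
with $T$, return the number of neighboring pairs in the sorted list $\Occ_T(P)$
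that are at distance at most $\beta$.
\item[Property-restricted occurrences~\cite{BKLPR20}:] For a non-decreasing array
$\pi[1\dd n]$ over $[0\dd n]$ given with $T$, return the number of
$i\in\Occ_T(P)$ with $i+m-1\le\pi[i]$.
\end{description}

\begin{corollary}[\cite{PT26}]
Each of these queries admits both trade-offs of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
All three counts are at most $\occ(P)$. The first two are found by sorting the
occurrences in $\cO(\occ(P)\log\log n)$ time~\cite{Han04} and making one pass,
which is greedy for the first. The third needs one access to $\pi$ per occurrence.
Writing the differences of $\pi$ in unary and adding a select
structure~\cite{Cla96} gives $\cO(1)$-time access in $\cO(n)$ bits.

For monotonicity, let $Q$ be a prefix of $P$, so that
$\Occ_T(P)\subseteq\Occ_T(Q)$. Positions at distance at least $|P|$ are at
distance at least $|Q|$, which settles the first query. The second counts the
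occurrences $i$ that have another occurrence in $[i+1\dd i+\beta]$, and every such
$i$ for $P$ is also one for $Q$. For the third, $i+|P|-1\le\pi[i]$ implies
$i+|Q|-1\le\pi[i]$.
\end{proof}

\section*{Declarations}
This note was written by an AI system, independently of the authors
of~\cite{PT26}. Problem~\ref{prob:main}, Theorem~\ref{thm:main}, and the
applications are their work. The contribution claimed here is the proof in
Sections~\ref{sec:toolbox}--\ref{sec:space}.

\begin{thebibliography}{BCLPV26}

\bibitem[AP96]{AP96}
A.~Apostolico and F.~P. Preparata.
Data structures and algorithms for the string statistics problem.
\emph{Algorithmica}, 15(5):481--494, 1996.

\bibitem[BCLPV26]{BCLPV26}
B.~Bals, P.~Charalampopoulos, O.~Lachish, S.~P. Pissis, and H.~Verbeek.
Text indexing: From reporting to counting.
In \emph{ESA 2026}, LIPIcs 388, article 68, 2026. arXiv:2607.24043.

\bibitem[BKLPR20]{BKLPR20}
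C.~Barton, T.~Kociumaka, C.~Liu, S.~P. Pissis, and J.~Radoszewski.
Indexing weighted sequences: Neat and efficient.
\emph{Information and Computation}, 270, 2020.

\bibitem[BL\"OP02]{BLOP02}
G.~S. Brodal, R.~B. Lyngs{\o}, A.~\"Ostlin, and C.~N.~S. Pedersen.
Solving the string statistics problem in time $O(n\log n)$.
In \emph{ICALP 2002}, pages 728--739, 2002.

\bibitem[BN14]{BN14}
D.~Belazzougui and G.~Navarro.
Alphabet-independent compressed text indexing.
\emph{ACM Transactions on Algorithms}, 10(4), article 23, 2014.

\bibitem[Cla96]{Cla96}
D.~Clark.
\emph{Compact Pat Trees}.
PhD thesis, University of Waterloo, 1996.

\bibitem[Eli74]{Eli74}
P.~Elias.
Efficient storage and retrieval by content and address of static files.
\emph{Journal of the ACM}, 21(2):246--260, 1974.

\bibitem[Fan71]{Fan71}
R.~M. Fano.
On the number of bits required to implement an associative memory.
Memorandum 61, Computer Structures Group, MIT, 1971.

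\bibitem[FKS84]{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{Journal of the ACM}, 31(3):538--544, 1984.

\bibitem[FM05]{FM05}
P.~Ferragina and G.~Manzini.
Indexing compressed text.
\emph{Journal of the ACM}, 52(4):552--581, 2005.

\bibitem[FW93]{FW93}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{Journal of Computer and System Sciences}, 47(3):424--436, 1993.

\bibitem[Gol66]{Gol66}
S.~W. Golomb.
Run-length encodings.
\emph{IEEE Transactions on Information Theory}, 12(3):399--401, 1966.

\bibitem[GV05]{GV05}
R.~Grossi and J.~S. Vitter.
Compressed suffix arrays and suffix trees with applications to text indexing and
string matching.
\emph{SIAM Journal on Computing}, 35(2):378--407, 2005.

\bibitem[Han04]{Han04}
Y.~Han.
Deterministic sorting in $O(n\log\log n)$ time and linear space.
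\emph{Journal of Algorithms}, 50(1):96--105, 2004.

\bibitem[MM93]{MM93}
U.~Manber and G.~Myers.
Suffix arrays: A new method for on-line string searches.
\emph{SIAM Journal on Computing}, 22(5):935--948, 1993.

\bibitem[NT16]{NT16}
G.~Navarro and S.~V. Thankachan.
Reporting consecutive substring occurrences under bounded gap constraints.
\emph{Theoretical Computer Science}, 638:108--111, 2016.

\bibitem[PT26]{PT26}
S.~P. Pissis and S.~V. Thankachan.
Space-efficient text indexing for advanced counting queries.
arXiv:2611.27432, 2026.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem[Wei73]{Wei73}
P.~Weiner.
Linear pattern matching algorithms.
In \emph{14th Annual Symposium on Switching and Automata Theory}, pages 1--11,
1973.

\end{thebibliography}

\end{document}
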